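# Exact Meronium and Half-Vortex Ground States in Trapped Spin-Orbit Coupled Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine ground states of the harmonically trapped two-component Bose gas with Rashba coupling by minimizing the Gross-Pitaevskii energy over all wave functions. Let $k$ be the spin-orbit strength, and $g$, $g'$ the intraspecies and interspecies couplings. For $g'>g$ with bounded ratio, we prove that the half vortex and its time reverse are the only ground states when $k\le c(1+g'-g)^{1/3}(1+g)^{-1/4}$. At fixed ratio $g'/g>1$, the half vortex is therefore the ground state for every $k$ once the repulsion is strong enough. At $g'=g$ the same condition gives exact meronium ground states, with nonzero skyrmion density and zero net charge. For every $g'<g$ and sufficiently small $k>0$, the ground state is a meronium, unique up to phase and rotation, and it survives small anisotropies. We also show that the radial-wave trial states previously proposed for meroniums are never stationary, and that the charge of the half vortex equals $1/2$ only on average.

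## I. Introduction

Spin textures such as skyrmions and merons can form spontaneously in a Bose gas with Rashba spin-orbit (SO) coupling. Chen, Jin, Tan and Liu [1] recently gave the name meronium to a concentric superposition of a meron and an antimeron in such a gas. Within a variational family containing a radial wave, they found four phases. Two of them, the double-peak and spin-spiral phases, are meroniums, and their examples of both lie at $g'>g$.

Earlier work is mostly numerical or approximate. Plane waves and stripes were found in the uniform gas [2], and the half vortex (HV) in a trap [3,4]. At weak interactions, Refs. [5,6] obtained the HV for $g'>g$ and a superposition of two HVs for $g'<g$. They also found that the HV is lost above a critical interaction $g_c$. In the Thomas-Fermi regime, the simulations of Ref. [7] show an HV that gives way to stripes as $k$ grows. For the untrapped attractive gas, Inui [8] proved the existence of vortex solutions and ground states. That work does not identify the ground states, and it constructs the superposition only for equal couplings.

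In this work we identify exact ground states of the trapped repulsive gas. The main result holds uniformly in the interaction strength and includes arbitrarily large $k$. It shows that, at fixed $g'/g>1$, an HV lost at $g_c$ must return at stronger repulsion. We also prove that meroniums are true ground states, which at weak SO coupling lie on the side $g'\le g$. The proof of the main result extends the energy splitting of Lassoued and Mironescu [9], and the stream-function argument of Aftalion, Jerrard and Royo-Letelier [10], to an $SU(2)$ gauge field.

The paper is organized as follows. Section II introduces the model and examines the ansatz of Ref. [1]. Section III classifies the ground states, and Sec. IV gives their charges and textures. We conclude in Sec. V. The appendices contain the proof of the uniform bound.

## II. MEAN-FIELD MODEL AND ITS SYMMETRIES

We use the model and trap units of Ref. [1], write $k$ for its $k_0$, and absorb the particle number into $g,g'\ge0$. With $\delta=g'-g$, ${\bf p}=-i\nabla$ and $V=r^2/2$, the energy is

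$$
E[\psi]=\int d^2{\bf r}\Big[\tfrac12|\nabla\psi|^2-k\,\psi^\dagger\boldsymbol\sigma\!\cdot\!{\bf p}\,\psi+V|\psi|^2+g|\psi|^4+\tfrac\delta2|{\bf S}_\perp|^2\Big].\tag{1}
$$

Here ${\bf S}=\psi^\dagger\boldsymbol\sigma\psi$, and $\perp$ denotes the in-plane part. A ground state minimizes $E$ over all normalized $\psi\in H^1$ with $r\psi\in L^2$. Ground states exist because this energy space embeds compactly in $L^2$ and $L^4$. Stationary states are real analytic by elliptic regularity.

The energy is invariant under global phases, joint rotations of space and spin, and the maps

$$
\mathcal T\psi=i\sigma_y\bar\psi,\qquad \mathcal M\psi=\sigma_x\psi(x,-y),\qquad \mathcal J\psi=\bar\psi(-x,y).
$$

At $\delta=0$ it is also invariant under the $SU(2)$ action $\psi\mapsto a\psi+b\mathcal T\psi$, $|a|^2+|b|^2=1$. This follows from Kramers' theorem and $\psi^\dagger\mathcal T\psi=0$.

The skyrmion density is $n_{\rm sk}={\bf n}\cdot(\partial_x{\bf n}\times\partial_y{\bf n})/4\pi$, where ${\bf n}={\bf S}/|\psi|^2$. Let $\mathcal K=\mathcal{MJ}$, which is the parity-time symmetry of Ref. [5]. It inverts ${\bf r}$ and reverses $n_z$. A state invariant under $\mathcal K$ up to a phase therefore obeys

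$$
|\psi_\uparrow({\bf r})|=|\psi_\downarrow(-{\bf r})|,\qquad n_{\rm sk}(-{\bf r})=-n_{\rm sk}({\bf r}).\tag{2}
$$

We call such a state a *meronium* if $n_{\rm sk}\not\equiv0$. Its positive and negative charges cancel in every centered disk.

By an HV we mean a state $\psi_0=(f_1,\,if_2e^{i\theta})^T$ with real radial functions $f_1,f_2$. These are exactly the $\mathcal J$-invariant states with $j_z=1/2$, so a minimizer among them is stationary. We write

$$
f_1+if_2=\sqrt\rho\,e^{i\Theta/2},\qquad \psi_0=\sqrt\rho\,G\begin{pmatrix}1\\0\end{pmatrix},\qquad G=e^{i\Theta\sigma_r/2},\tag{3}
$$

with $\Theta(0)=0$. At a zero of $\rho$ we let $\sqrt\rho$ change sign as needed to keep $\Theta$ smooth. The superpositions $a\psi_0+b\mathcal T\psi_0$ are then the states $\sqrt\rho\,Gw$ with a constant spinor $w$.

Direct calculation gives $G^\dagger({\bf p}-k\boldsymbol\sigma)G={\bf p}+{\bf A}$, where

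$$
\begin{aligned}
&{\bf A}=\alpha\sigma_r{\bf e}_r+(\beta\sigma_\theta+v\sigma_z){\bf e}_\theta,\\
&\alpha=\frac{\Theta'}2-k,\qquad \beta=\frac{\sin\Theta}{2r}-k\cos\Theta,\qquad v=\frac{\sin^2(\Theta/2)}r-k\sin\Theta .
\end{aligned}\tag{4}
$$

A stationary HV with chemical potential $\mu$ satisfies

$$
\Big[-\tfrac12\nabla^2+V+\tfrac12(\alpha^2+\beta^2+v^2)-k^2+2g\rho+\delta\rho\sin^2\Theta-\mu\Big]\sqrt\rho=0,\tag{5}
$$

$$
(r\rho\alpha)'=\rho\beta+\delta r\rho^2\sin2\Theta .\tag{6}
$$

The right side of Eq. (6) is integrable at infinity, so finite energy forces $r\rho\alpha\to0$.

Equation (5) gives $\nabla^2|\psi_0|\ge2(V-\mu-k^2)|\psi_0|$. If $2(V-\mu-k^2)\ge b^2$ for $r\ge r_1$, comparison with $e^{-br}$ yields

$$
\rho(r')\le\rho(r)e^{-2b(r'-r)},\qquad r'\ge r\ge r_1.\tag{7}
$$

In particular $\rho$ has no zero there, since it is analytic.

The trial states of Ref. [1] differ from Eq. (3), and they do not solve the field equation.

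**Proposition.** *Let $k>0$ and $\phi=e^{ik_rr}(F_1,F_2e^{i\theta})^T$, with real radial $F_1,F_2$ and real $k_r$. No nonzero state $a\phi+b\mathcal T\phi$ is stationary.*

*Proof.* A stationary state is analytic, and so are its projections on $j_z=\pm1/2$. Hence $e^{ik_rr}F_1$ and $e^{ik_rr}F_2/r$ are power series in $r^2$ near the origin. The phase of a nonzero series of this kind is a constant plus $O(r^2)$, modulo $\pi$. For $k_r\neq0$ the state must therefore vanish near the origin, and hence everywhere.

For $k_r=0$, a rotation and a phase make $a$ and $b$ real. The state is then invariant under $\psi\mapsto\bar\psi(x,-y)$. This map reverses the SO term of the field equation and preserves all other terms. Thus $\boldsymbol\sigma\cdot{\bf p}\,\psi=0$, so $\nabla^2\psi=0$ and $\psi=0$. ∎

## III. THE CLASSIFICATION OF THE GROUND STATES

Our main result is uniform in the interaction strength.

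**Theorem 1.** *For every $\Gamma>0$ there is $c>0$ with the following property. Suppose that $0\le\delta\le\Gamma g$ and*

$$
0<k\le c\,\frac{(1+\delta)^{1/3}}{(1+g)^{1/4}}.\tag{8}
$$

*Then there is an HV $\psi_0$ such that:*

1. *For $\delta>0$, the only ground states are $\psi_0$ and $\mathcal T\psi_0$, up to a phase.*
2. *For $\delta=0$, the ground states are exactly $a\psi_0+b\mathcal T\psi_0$ with $|a|^2+|b|^2=1$. Those with $|a|=|b|$ are meroniums.*

At a fixed ratio $g'/g>1$, condition (8) holds whenever $k\le c_1(1+g)^{1/12}$, where $c_1$ depends only on the ratio. For $k\le c_1$, the threshold $g_c$ of Refs. [5,6] is thus infinite. For any larger $k$, the HV is the ground state once $g\ge(k/c_1)^{12}$. Stripes, lattices and spirals are all excluded there.

Physically, the cloud has radius $R\sim g^{1/4}$. The spin-dependent mean field pins the spin except in an edge layer of width $R(1+\delta)^{-1/3}$. Condition (8) says that this layer is thinner than the SO length $1/k$.

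To treat $g'<g$ we use the function introduced in Refs. [5,6],

$$
W=\int d^2{\bf r}\,\big[(f_1^2-f_2^2)^2-2f_1^2f_2^2\big],\tag{9}
$$

evaluated on the lowest HV. At $k=0$ we take $f_2=0$.

**Theorem 2.** *Let $p_0=(k,g,g')$ be a point of one of three types:*

- *(a) $k=0$, with any $g,g'\ge0$;*
- *(b) $g'=g$, with $k$ obeying Eq. (8) for $\Gamma=1$;*
- *(c) $g=g'=0$, with any $k$ such that $W\neq0$.*

*At all parameters near $p_0$ with $k>0$, the ground states are those in Table I, where $W$ is evaluated at $p_0$. In cases (a) and (b), $W>0$. In case (c), only isolated values of $k$ are excluded.*

| Condition | All ground states, up to a phase |
|---|---|
| $\delta\,W<0$ | one meronium and its rotations |
| $\delta=0$ | all superpositions of one HV and its time reverse |
| $\delta\,W>0$ | one HV and its time reverse |

TABLE I. Ground states in the regions of Theorem 2.

In case (c), Ref. [6] found $W>0$ numerically at all couplings examined. We do not use that observation.

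*Proof of Theorem 2.* We use the Lyapunov-Schmidt reduction. Suppose that the ground states at $p_0$ form a compact manifold $Z$, and that the constrained Hessian vanishes only on its tangent spaces. The Hessian is a compact perturbation of a coercive form, so it is coercive in the normal directions.

For $p$ near $p_0$, the implicit function theorem gives a unique nearby critical point $\Psi_p(z)$ on the $L^2$-normal slice through each $z\in Z$. It depends analytically on $p$. By compactness, ground states at $p$ approach $Z$ in the energy space as $p\to p_0$. They are therefore exactly the states $\Psi_p(z)$ that minimize $F_p(z)=E[\Psi_p(z)]$. By uniqueness, $\Psi_p$ commutes with every symmetry shared by $p$ and $p_0$.

*Case (a) with $\delta\ne0$.* Let $\eta>0$ be the scalar ground state with coupling $\tilde g=\min(g,g+\delta/2)$. Its mean-field operator $\mathcal L=-\frac12\nabla^2+V+2\tilde g\eta^2-\mu_\eta$ is nonnegative, with kernel spanned by $\eta$. At $k=0$, up to a constant,

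$$
E=\langle\psi|\mathcal L|\psi\rangle+\tilde g\int(|\psi|^2-\eta^2)^2+\frac{|\delta|}2\begin{cases}\int S_z^2,&\delta<0,\\ \int|{\bf S}_\perp|^2,&\delta>0.\end{cases}\tag{10}
$$

Each term is nonnegative, which determines $Z$ and shows that it is nondegenerate.

For $\delta<0$, $Z$ is the orbit of $\eta(1,1)^T/\sqrt2$ under phases and rotations. For $\delta>0$, it is the orbit of $\eta(1,0)^T$ under phases and $\mathcal T$. In both cases $F_p$ is constant. The first state is fixed by $\mathcal M$ and $\mathcal J$, while the second is an HV. Their images under $\Psi_p$ keep these symmetries.

*The cases with $\delta=0$.* Here there is a stationary HV $\psi_0$ whose mean-field operator

$$
H=\tfrac12{\bf p}^2-k\boldsymbol\sigma\cdot{\bf p}+V+2g\rho-\mu
$$

is nonnegative, with kernel spanned by $\psi_0$ and $\mathcal T\psi_0$. This is clear in case (a). In case (b) it is proved for large $g$ in Appendix B, together with $W>0$. For bounded $g$, case (b) is contained in case (a) after decreasing $c$.

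In case (c) we pass to momentum space. The sector $j_z=l+1/2$ has centrifugal terms $l^2/2p^2$ and $(l+1)^2/2p^2$, and the negative off-diagonal term $-kp$. By the Perron-Frobenius theorem its lowest level is simple. This level increases strictly with $l\ge0$, and $\mathcal T$ maps $l$ to $-1-l$. The lowest level is thus the required doublet. Simplicity also makes $W$ analytic in $k$. Since $W>0$ at $k=0$, its zeros are isolated.

In all three cases,

$$
E[\psi]-E[\psi_0]=\langle\psi|H|\psi\rangle+g\int(|\psi|^2-\rho)^2 .
$$

Hence $Z=\{\sqrt\rho\,Gw:|w|=1\}$, and it is nondegenerate. The function $F_p$ depends only on ${\bf m}=w^\dagger\boldsymbol\sigma w$. Whenever $\delta=0$, the $SU(2)$ symmetry makes it constant. Therefore $F_p={\rm const}+\delta\,\tilde F_p({\bf m})$, with $\tilde F_p$ smooth in $p$, and

$$
\tilde F_{p_0}=\tfrac12\int\rho^2\big[m_r^2+(m_\theta\cos\Theta+m_z\sin\Theta)^2\big]={\rm const}-\tfrac12Wm_z^2 .\tag{11}
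$$

The critical points of this function are the poles and the equator, and they are transversally nondegenerate. They remain critical for $\tilde F_p$, which is invariant under rotations about $z$ and under ${\bf m}\to-{\bf m}$. No others can appear near $p_0$. The minimum lies at the poles if $\delta\,W>0$ and on the equator if $\delta\,W<0$.

The poles give HVs. The equator gives the rotations of a state fixed by $\mathcal M$ and $\mathcal J$. Section IV shows that $n_{\rm sk}\not\equiv0$ for these states and for those obtained from Eq. (10) with $\delta<0$. ∎

For bounded $g$, Theorem 1 follows from case (a) by compactness of the parameter set. For large $g$ it is proved in the appendices.

We can now address, in these regions, the stability questions raised in Ref. [1]. The ground states are global minimizers, and minimizing sequences are compact. By the argument of Ref. [11], the set of ground states is orbitally stable under any evolution conserving energy and norm. This includes perturbations of every angular momentum.

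Next take a point with $\delta\,W<0$ covered by Theorem 2. Add a small anisotropy to the harmonic trap and a small term $\sum_{a,i\in\{x,y\}}k_{ai}\sigma_ap_i$. Both perturbations preserve $\mathcal K$. The unperturbed ground-state manifold is nondegenerate, and $\mathcal K$ fixes each of its points up to a phase. Applying the reduction again shows that every perturbed ground state is a meronium.

## IV. THE TOPOLOGICAL CHARGES AND THE SPIN DISTRIBUTIONS

For a normalized spinor field $z$, one has $2\pi n_{\rm sk}={\rm curl}\,{\rm Im}(z^\dagger\nabla z)$. Taking $z=Gw$ with constant $w$, we obtain the density and the charge inside radius $r$:

$$
n_{\rm sk}=\frac{\Theta'}{4\pi r}\big[m_z\sin\Theta-m_\theta(1-\cos\Theta)\big],\qquad Q(r)=\frac{m_z}2\big[1-\cos\Theta(r)\big].\tag{12}
$$

For $k>0$ the angle $\Theta$ is not constant, since $\Theta\equiv0$ in Eq. (6) would make $\rho$ constant. The states with $m_z=0$ therefore have $n_{\rm sk}\not\equiv0$ and $Q(r)=0$. By continuity, the symmetric states near any point $p_0$ with $k>0$ also have $n_{\rm sk}\not\equiv0$.

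For the HV, we integrate Eq. (6) from infinity and use Eq. (7) with $b=r/2$. This gives $\alpha=O(r^{-2})$, and hence $\Theta=2kr+{\rm const}+O(1/r)$. The charge $Q(r)$ sweeps between $0$ and $1$ infinitely often and has no limit. The meron value is recovered as a mean:

$$
\lim_{r\to\infty}\frac1r\int_0^rQ(r')\,dr'=\frac12 .\tag{13}
$$

It remains to describe the meronium near $k=0$ for $\delta\le0$. Among states fixed by $\mathcal M$ and $\mathcal J$, the Hessian at $k=0$ is nondegenerate even at $\delta=0$. The branch is therefore analytic in all parameters. To first order,

$$
\psi_{\uparrow,\downarrow}=\frac{\eta+ikx\eta\pm ku}{\sqrt2}+O(k^2),\qquad(\mathcal L-2\delta\eta^2)u=-\partial_y\eta .\tag{14}
$$

Since $\eta$ decreases radially, the maximum principle gives $u=U(r)\sin\theta$ with $U>0$. Thus $S_z=2k\eta u+O(k^2)$, and the two spin densities are displaced in opposite directions. This is a double-peak texture, obtained here for every $g'<g$.

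The relative phase is $\arg\psi_\downarrow-\arg\psi_\uparrow=k^2\varphi+O(k^3)$. The field equation implies the spin balance

$$
\tfrac12\nabla\!\cdot{\rm Im}(\bar\psi_\uparrow\nabla\psi_\uparrow-\bar\psi_\downarrow\nabla\psi_\downarrow)=k\,{\rm Re}\big[\bar\psi_\uparrow(\partial_x-i\partial_y)\psi_\downarrow-\bar\psi_\downarrow(\partial_x+i\partial_y)\psi_\uparrow\big].
$$

At order $k^2$ it reads

$$
\nabla\cdot(\eta^2\nabla\varphi)=8\eta\,\partial_xu .\tag{15}
$$

The $k^3$ term of $n_{\rm sk}$ is proportional to the Jacobian of $u/\eta$ and $\varphi$. Suppose that it vanished identically. Near a point of the $y$ axis where $\partial_y(u/\eta)\ne0$, $\varphi$ would be a function of $u/\eta$, and hence even in $x$. But $\mathcal J$ makes $\varphi$ odd in $x$, so it would vanish there. Equation (15) and analyticity would then give $\partial_xu\equiv0$, which is impossible for a nonzero $u\in L^2$. Hence $n_{\rm sk}\not\equiv0$ for small $k>0$.

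## V. Conclusions

We have proved that meroniums are exact ground states of the trapped Rashba gas. They occur at $g'=g$ throughout $0<k\le c(1+g)^{-1/4}$, just below that line in $g'$, and for every $g'<g$ at small enough $k$. For $g'>g$ the HV is the ground state throughout the region (8), which at fixed coupling ratio contains every $k$ at sufficiently strong repulsion. None of these states belongs to the radial-wave family of Ref. [1].

The results have limits. We have not computed $c$ or shown that the exponents in Eq. (8) are optimal. For $g'<g$, the size of the meronium region is not controlled uniformly in $g$. Such a bound, and the intermediate region where lattices and stripes appear [4–7], are left for future work.

## Appendix A: Derivation of the energy inequality

Let $\psi_0$ be a stationary HV with $\rho>0$, in any radial potential, and assume $0\le\delta\le\Gamma g$. Write an arbitrary normalized state as $\psi=\sqrt\rho\,Gw$, where $w$ now depends on position. We take $\psi$ smooth and compactly supported. The final inequality (B9) extends to the energy space by density and Fatou's lemma. Define

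$$
N=|w|^2,\qquad{\bf m}=w^\dagger\boldsymbol\sigma w,\qquad q=\frac{|{\bf m}_\perp|}{\sqrt N},\qquad{\bf P}=\frac{m_z{\bf m}_\perp}N .
$$

Then $q^2\le N$, $|{\bf P}|\le\sqrt Nq$, and $|\nabla q|\le C|\nabla w|$.

We insert $\psi$ into Eq. (1) and use Eq. (5) multiplied by $\sqrt\rho\,N$. This gives

$$
E[\psi]-E[\psi_0]=\int\Big[\tfrac12\rho|\nabla w|^2+\rho\,{\rm Re}\,w^\dagger{\bf A}\!\cdot\!{\bf p}\,w+\rho^2\Phi_0\Big],\tag{A1}
$$

$$
\Phi_0=g(N-1)^2+\tfrac\delta2\big[m_r^2+(m_\theta\cos\Theta+m_z\sin\Theta)^2-(2N-1)\sin^2\Theta\big].
$$

We need an identity for the spin current. With $\hat{\bf m}={\bf m}/N$ and $a_i={\rm Im}(w^\dagger\partial_iw)/N$,

$$
{\rm Re}\,w^\dagger\boldsymbol\sigma p_iw=N\big(a_i\hat{\bf m}-\tfrac12\hat{\bf m}\times\partial_i\hat{\bf m}\big).
$$

Its in-plane part equals

$$
-\tfrac12{\bf e}_z\times\partial_i{\bf P}+Na_i\hat{\bf m}_\perp+\tfrac12({\bf e}_z\times\hat{\bf m}_\perp)(2N\partial_i\hat m_z+\hat m_z\partial_iN).
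$$

Each of $N|a_i|$, $N|\partial_i\hat{\bf m}|$ and $|\partial_iN|$ is at most $2\sqrt N|\partial_iw|$. Hence

$$
{\rm Re}\,w^\dagger\boldsymbol\sigma_\perp p_iw=-\tfrac12{\bf e}_z\times\partial_i{\bf P}+O(q|\nabla w|).\tag{A2}
$$

Now suppose that

$$
\rho{\bf A}={\bf e}_z\times\nabla X+\rho{\bf B},\tag{A3}
$$

where $X$ is a locally Lipschitz Hermitian matrix and ${\bf B}$ involves only $\sigma_x$ and $\sigma_y$. After integration by parts, the contribution of $X$ to Eq. (A1) is $-2\,{\rm Im}\int\partial_xw^\dagger X\partial_yw$. Its modulus is at most $\int\|X\||\nabla w|^2$.

By Eq. (6), $\nabla\cdot(\rho{\bf B})=\nabla\cdot(\rho{\bf A})=\delta\rho^2\sin2\Theta\,\sigma_r$. By Eq. (A2), the contribution of ${\bf B}$ is therefore

$$
-\tfrac\delta2\int\rho^2P_\theta\sin2\Theta+O\Big(\int\rho|{\bf B}|q|\nabla w|\Big).
$$

The first term cancels the part of $\Phi_0$ that is linear in ${\bf m}_\perp$ at $N=1$. Indeed, $\Phi=\Phi_0-\frac\delta2P_\theta\sin2\Theta$ equals

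$$
g(N-1)^2+\tfrac\delta2\big[m_r^2\cos^2\Theta+m_\theta^2\cos2\Theta+(N-1)^2\sin^2\Theta+(N-1)P_\theta\sin2\Theta\big].
$$

Young's inequality gives

$$
\Phi\ge\tfrac g2(N-1)^2+\tfrac\delta2Nq^2-\big(1+\tfrac\Gamma2\big)\delta Nq^2\sin^2\Theta .
$$

We use this for $N\le N_0(\Gamma)$. For larger $N$, the definition of $\Phi$ gives $\Phi\ge g(N-1)^2-2\delta N\ge\frac g2(N-1)^2$. When $N\le\frac12$ or $N\ge N_0$, the term $g(N-1)^2$ also controls $\delta q^2$. Altogether, with $c_2>0$ and $C$ depending only on $\Gamma$,

$$
\begin{aligned}
E[\psi]-E[\psi_0]\ge\int\Big\{&\big(\tfrac13\rho-\|X\|\big)|\nabla w|^2+c_2\rho^2\big[g(N-1)^2+\delta q^2\big]\\
&-C\rho\big(|{\bf B}|^2+\delta\rho\sin^2\Theta\big)q^2\Big\}.
\end{aligned}\tag{A4}
$$

## Appendix B: Proof of Theorem 1 for large $g$

Constants in $\lesssim$ and $\asymp$ depend only on $\Gamma$, unless a subscript indicates otherwise.

### 1. Scales and weights

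Let $\eta$ be the scalar ground state with coupling $g$ and chemical potential $R^2/2$. We measure lengths in units of $R$ and energies in units of $R^{-2}$. The couplings $g$ and $\delta$ are unchanged, $k$ becomes $\kappa=kR$, and $V=r^2/2t^3$ with $t=R^{-4/3}$. Set

$$
d(r)=(1-r)_++t,\qquad s=(1+\delta)^{-1/3},\qquad\epsilon=\kappa s .
$$

The function $z=(4gt^3)^{1/2}\eta$ is the positive solution of $t^3\nabla^2z+(1-r^2)z-z^3=0$. Gallo and Pelinovsky [12, Theorem 1 and Sec. 2.1] proved that, uniformly as $t\to0$,

$$
z=t^{1/2}\sum_{n=0}^2t^n\nu_n(Y)+O(t^3),\qquad Y=(1-r^2)/t .
$$

Here $\nu_0$ is positive and increasing, and $\nu_1,\nu_2$ are bounded. As $Y\to\infty$, $\nu_0=Y^{1/2}[1+O(Y^{-3})]$ and $\nu_n=O(Y^{1/2-2n})$. It follows that

$$
z^2\asymp d\quad(r\le1+t),\qquad|z^2-(1-r^2)|\lesssim t^3/d^2\quad(r\le1).\tag{B1}
$$

Equation (7) controls the tail of $\eta$, so normalization gives $g\asymp t^{-3}$. Thus $t\lesssim s\le1$, and it suffices to prove the theorem for small $t$ and $\epsilon$.

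Call a radial weight $\omega>0$ *admissible* if $\omega\asymp d$ for $r\le1+t$, and $\omega(r')\le\omega(r)e^{-(r'-r)/t}$ for $r'\ge r\ge1+t$. The weight $\eta^2$ is admissible. Any admissible weight satisfies $\omega(r')\lesssim\omega(r)$ for $r'\ge r$, and $\int_r^\infty\omega\,dr'\lesssim d(r)\omega(r)$. For every function $f$ it also satisfies

$$
\delta s\int\omega f^2\lesssim\int\big(\omega|\nabla f|^2+\delta\omega^2f^2\big).\tag{B2}
$$

To prove this, note first that $\omega\gtrsim s$ for $r\le1-s/4$. For the remaining region, let $\zeta$ rise from $0$ at $r=1-s/2$ to $1$ at $r=1-s/4$, with $|\zeta'|\lesssim1/s$. On its support, $\int_r^\infty\omega r'dr'\lesssim sr\omega$. Integration by parts along rays gives $\int\omega(\zeta f)^2\lesssim s^2\int\omega|\nabla(\zeta f)|^2$. Since $\delta s^3\le1$, Eq. (B2) follows. It also holds with $(\delta,s)$ replaced by $(g,t)$.

### 2. Energy of the lowest half vortex

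Let $\psi_0$ minimize $E$ among HVs. In steps 2 and 3 we write $\psi_0=\eta w$, and define $N,q,{\bf P}$ from this $w$. Comparison with the HV $\eta(1,0)^T$ gives

$$
\int\Big[\tfrac12\eta^2|\nabla w|^2+g\eta^4(N-1)^2+\tfrac\delta2\eta^4Nq^2\Big]\le\kappa\int\eta^2\,{\rm Re}\,w^\dagger\boldsymbol\sigma\!\cdot\!{\bf p}\,w .\tag{B3}
$$

The left side is at least a constant times

$$
\mathcal E=\int\big[\eta^2|\nabla w|^2+g\eta^4(N-1)^2+\delta\eta^4q^2\big].
$$

By Eq. (B2), $\int\eta^2(\sqrt N-1)^2\lesssim t^2\mathcal E$.

Split $\eta^2=\omega_1+\omega_2$. We take $\omega_1=0$ for $\delta\le1$, and $\omega_1=(1-\zeta)(1-r^2)/4gt^3$ otherwise. By Eq. (B1), $|\nabla\omega_1|\lesssim1$, $|\omega_{1,2}|\lesssim\eta^2$, and $\int\omega_2^2/\eta^2\lesssim s^2$. The contribution of $\omega_2$ to the right side of Eq. (B3) is therefore $\lesssim\kappa\sqrt{\mathcal E}(s+t\sqrt{\mathcal E})$.

For $\omega_1$ we use Eq. (A2) and integrate by parts. Its contribution is

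$$
\lesssim\kappa\int_{r\le1-s/4}\big(\sqrt Nq+\eta^2q|\nabla w|\big).
$$

In this region $\eta^2\gtrsim s$, and $\delta\asymp s^{-3}$. Hence $\delta^{-1}\int N/\eta^4\lesssim s^2+t^2\mathcal E$ and $\int\eta^2q^2\lesssim s^2\mathcal E$. The Cauchy-Schwarz inequality now gives $\mathcal E\lesssim\epsilon\sqrt{\mathcal E}+\epsilon\mathcal E$ in total. Thus

$$
\mathcal E\lesssim\epsilon^2,\tag{B4}
$$

and both sides of Eq. (B3) are $O(\epsilon^2)$.

### 3. The density is admissible

The chemical potential is the total energy plus the interaction energy. Equation (B4) therefore gives $|\mu-1/2t^3|\lesssim\epsilon\sqrt g\asymp\epsilon t^{-3/2}$. Also $\kappa^2\lesssim\epsilon^2t^{-2}$. Hence Eq. (7) applies with $b=1/t$ and $r_1=1+t$.

It remains to show that $N$ is close to $1$ for $r\le1+t$. Put $f=\sqrt N-1$. On any radial interval of length $\ell$,

$$
\sup f^2\lesssim\int\big(\ell f'^2+f^2/\ell\big)dr .
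$$

Take $\ell=t$ for $1/2\le r\le1+t$, and $\ell=\xi=g^{-1/2}$ for $\xi\le r\le1/2$. In both ranges Eq. (B4) gives $|f|\lesssim\epsilon$.

Near the origin, the rescaled functions $\eta(\xi{\bf r})$ and $\psi_0(\xi{\bf r})$ solve cubic elliptic equations with bounded coefficients on the disk of radius $3$. The first is bounded above and below, and is therefore locally bounded in $C^1$. By Eq. (B4), the second is then locally bounded in $H^1$, and hence in $C^1$. So $N(\xi{\bf r})$ is uniformly Lipschitz on the unit disk. Its $L^2$ distance from $1$ there is $O(\epsilon)$, so it tends to $1$ uniformly as $\epsilon\to0$.

Thus $\rho=\eta^2N$ is positive and admissible. Equation (B4) becomes

$$
\int_{r\le1+t}\rho\Big[\Theta'^2+\frac{\sin^2(\Theta/2)}{r^2}+\delta\rho\sin^2\Theta\Big]\lesssim\epsilon^2,\qquad\int\rho\,\Theta'^2\lesssim\epsilon^2 .\tag{B5}
$$

### 4. The angle and the gauge field

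Fix a small $\vartheta>0$, and let $r_*$ be the largest radius at which $\rho=\vartheta s$. Admissibility gives:

- $1-s/4\le r_*\le1+Ct\log(1/\vartheta)$;
- $\rho\gtrsim\vartheta s$ for $r\le r_*$;
- $\rho\le\vartheta s$ and $d\lesssim\vartheta s+t$ for $r\ge r_*$.

For $r\le1-s/4$ we have $\rho(1+r\sqrt{\delta\rho})\gtrsim1$. So $|(\cos\Theta)'|$ is bounded by a constant times $r$ times the first integrand in Eq. (B5). Since $\Theta(0)=0$, this gives $|\Theta|\lesssim\epsilon$ there. On $[1-s/4,r_*]$ we apply the Cauchy-Schwarz inequality to $\Theta'$, using $\int dr/\rho\lesssim_\vartheta1$. Hence

$$
|\Theta|\lesssim_\vartheta\epsilon\quad(r\le r_*),\qquad\rho\sin^2\Theta\le C_\vartheta\epsilon^2\rho+\vartheta s\quad(\text{all }r).\tag{B6}
$$

For $r\le r_*$, put $\lambda=\min\{r,[\delta(\rho+s)]^{-1/2}\}$. Then $\lambda\lesssim_\vartheta s$, so $\rho$ changes by a factor bounded in terms of $\vartheta$ on $[r-\lambda/2,r]$. At some point of this interval, $|\Theta'|\lesssim_\vartheta\epsilon/\lambda$. We integrate Eq. (6) from that point to $r$. For $r\ge r_*$ we instead integrate Eq. (6) from infinity. The results are

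$$
\begin{aligned}
r\le r_*:&\quad|\alpha|+|\beta|\lesssim_\vartheta\kappa+\epsilon/r+\epsilon\sqrt{\delta(\rho+s)},\\
r\ge r_*:&\quad r|\alpha|\lesssim(\vartheta s+t)(1+\kappa+\vartheta\delta s),\qquad|\beta|\lesssim1+\kappa .
\end{aligned}\tag{B7}
$$

Next let $\chi(r)=\int_r^\infty\rho v\,dr'$. We claim that

$$
|\chi|\le\big[C(\vartheta+t+\epsilon)+C_\vartheta\epsilon^2\big]\rho .\tag{B8}
$$

The range $r'\ge r_*$ gives the first term, because $|v|\lesssim1+\kappa$ there. For $r'\le r_*$ we treat the two terms of $v$ separately.

The term $\sin^2(\Theta/2)/r'$ contributes $O_\vartheta(\epsilon^2)\rho(r)$. This follows from Eq. (B5) for $r'\le1/2$, and from Eq. (B6) for $r'\ge1/2$.

The term $\kappa\sin\Theta$ contributes $O_\vartheta(\kappa s\epsilon)\rho(r)$ on $[0,s/4]$ and on $[1-s/4,r_*]$, by Eq. (B6). The same bound covers the middle interval if $\delta\le1$. If $\delta>1$, Eq. (B5) bounds the contribution of the middle interval by a constant times

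$$
\kappa\epsilon\Big(\frac1\delta\int_{\max(r,s/4)}^{1-s/4}\frac{dr'}{r'}\Big)^{1/2}\lesssim\kappa\epsilon s\,d(r)\lesssim\epsilon^2\rho(r).
$$

This proves Eq. (B8).

### 5. Choice of the stream function

Fix a large $\delta_0$. If $\delta\le\delta_0$, put $\zeta_0=1$. Otherwise let $\zeta_0$ fall from $1$ at $r=\delta^{-1/2}$ to $0$ at $r=2\delta^{-1/2}$, with $|\zeta_0'|\lesssim\sqrt\delta$. By Eq. (6), the decomposition (A3) holds with

$$
X=-\chi\sigma_z+\zeta_0r\rho\alpha\,\sigma_\theta,
$$

$$
{\bf B}=(1-\zeta_0)(\alpha\sigma_r{\bf e}_r+\beta\sigma_\theta{\bf e}_\theta)-(\zeta_0'r\alpha+\zeta_0\delta r\rho\sin2\Theta)\sigma_\theta{\bf e}_\theta .
$$

We show that, for any prescribed $\gamma>0$, the parameters can be chosen so that

$$
\|X\|\le\gamma\rho,\qquad|{\bf B}|^2+\delta\rho\sin^2\Theta\le\gamma\delta(\rho+s).
$$

Equations (B6) and (B8) already control $\rho\sin^2\Theta$ and $\chi$. There are two cases for the remaining terms.

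*Case $\delta>\delta_0$.* Here $\delta s\asymp s^{-2}$. Equations (B6) and (B7) give $\zeta_0r|\alpha|\lesssim_\vartheta\epsilon$. They also give $|{\bf B}|\lesssim_\vartheta\epsilon\sqrt{\delta(\rho+s)}$ for $r\le r_*$. For $r\ge r_*$ they give $|{\bf B}|\lesssim(s+\epsilon+\vartheta)\sqrt{\delta s}$, where $s\le\delta_0^{-1/3}$.

*Case $\delta\le\delta_0$.* Equation (B7) gives $r|\alpha|\lesssim_{\vartheta,\delta_0}\epsilon$ for $r\le r_*$, and $r|\alpha|\lesssim_{\delta_0}\vartheta+t$ for $r\ge r_*$. Since $r^2\rho\lesssim1$, we have $|{\bf B}|^2\lesssim\delta_0\,\delta\rho\sin^2\Theta$.

Both bounds follow by choosing first $\delta_0$ large, then $\vartheta$ small, and finally $t$ and $\epsilon$ small.

Now return to an arbitrary $\psi=\sqrt\rho\,Gw$. We apply Eq. (B2) with $\omega=\rho$ and $f=q$. For $\gamma$ small in terms of $\Gamma$, it absorbs the negative term in Eq. (A4), leaving

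$$
E[\psi]-E[\psi_0]\gtrsim\int\big[\rho|\nabla w|^2+g\rho^2(N-1)^2+\delta\rho^2q^2\big].\tag{B9}
$$

Thus $\psi_0$ is a ground state, and every ground state has a constant unit spinor $w$. For $\delta>0$ we also need $q=0$, which leaves only $\psi_0$ and $\mathcal T\psi_0$, up to a phase. For $\delta=0$ all constant unit spinors have the same energy. Together with Eq. (12), this proves Theorem 1.

Finally, let $\delta=0$. The first two terms of Eq. (A1) equal $\langle\psi|H|\psi\rangle$, and ${\bf B}=0$. Hence $\langle\psi|H|\psi\rangle\ge(\frac12-\gamma)\int\rho|\nabla w|^2$, so $H\ge0$ and its kernel is the Kramers doublet. The integrand of $W$ is $\rho^2(\cos^2\Theta-\frac12\sin^2\Theta)$. It is at least $\rho^2/2$ for $r\le r_*$ and at least $-\vartheta\rho/2$ beyond. Since $\int_{r\le r_*}\rho^2\gtrsim1$, we obtain $W>0$, as used in Theorem 2(b). ∎
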